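\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\let\eps=\varepsilon
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Odd cycles and random neighbourhoods]
{Odd cycles and random neighbourhoods in locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of {\sc Reiher's} theorem that a large $(\eps,d)$-dense
graph on $n$ vertices admits at least $(d^r-\eps)n^r$ homomorphisms from the
cycle of any odd length~$r$. It needs only linearity of expectation and the
{\sc Cauchy--Schwarz} inequality, and it yields the better bound
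$(d^r-\eps^2d^{r-2})n^r$ with no assumption on $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a quasirandom graph of density $d$ every large set of vertices has density
close to~$d$, and this determines the approximate number of copies of every
fixed graph. {\sc Y.~Kohayakawa}, {\sc B.~Nagle}, {\sc V.~R\"odl}, and
{\sc M.~Schacht}~\cite{KNRS} asked whether a lower bound on these densities is
enough to secure the corresponding lower bound on the number of copies. Their
hypothesis is the following one. Throughout, graphs are finite, simple, and
nonempty, and $e(X)$ is the number of edges inside a set $X$ of vertices.

\begin{dfn}
For $\eps\in(0,1)$ and $d\in[0,1]$, we call an $n$-vertex graph
{\it $(\eps,d)$-dense} if $2e(X)\ge d\,|X|^2$ whenever $|X|\ge\eps n$.
\end{dfn}

The answer is positive for several classes of graphs; see
\cite{KNRS,JLee,BSW} and, for recent progress, \cite{HLee,Li}. The case of odd
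cycles was settled by {\sc Chr.~Reiher}~\cite{Reiher}. Let $C_r(G)$ be the
number of homomorphisms from the $r$-cycle to $G$, that is, of $r$-tuples
$(x_1,\ldots,x_r)$ of vertices in which cyclically consecutive entries are
adjacent.

\begin{thm}[{\sc Reiher}]\label{thm:reiher}
Let $r\ge3$ be odd. Every $(\eps,d)$-dense graph $G$ on
$n\ge\frac2{\eps-\eps^2}$ vertices satisfies $C_r(G)\ge(d^r-\eps)n^r$.
\end{thm}

The original proof has two main ingredients. One is a version of denseness for
weighted sets of vertices, obtained by a variational argument. The other is the
lower bound on the number of walks due to {\sc G.~R. Blakley} and
{\sc P.~Roy}~\cite{BR}. {\sc D.~Brada\v c}, {\sc B.~Sudakov}, and
{\sc Y.~Wigderson}~\cite{BSW} shortened the deduction of the theorem from these
two facts by passing to graphons, and {\sc D.~Menezes}~\cite{Menezes} then
proved the weighted inequality for graphons directly, by random rounding and
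approximation.

The proof below calls on neither ingredient and takes place in the graph
itself. It also needs no separate treatment of vertices at which few walks
start. Since $\eps^2d^{r-2}\le\eps$, the following result contains
Theorem~\ref{thm:reiher}.

\begin{thm}\label{thm:main}
Let $r\ge3$ be odd. Every $(\eps,d)$-dense graph $G$ on $n$ vertices satisfies
\[
	C_r(G)\ge(d^r-\eps^2d^{r-2})\,n^r\,.
\]
\end{thm}

Notice that the relative error, $\eps^2/d^2$, does not depend on $r$.

The idea is to imitate the familiar argument for triangles, which applies the
definition of denseness to the neighbourhood of a vertex $x$. For a longer odd
cycle we let every vertex choose its own random walk starting at $x$, and keep
those vertices that are adjacent to the end of their walk. On average, the edges
inside this random neighbourhood count exactly the cycles through $x$, up to a
known factor. Cutting the cycle at a vertex and the opposite edge is taken
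from~\cite{Reiher}, and the independent choices are a form of the random
rounding used in~\cite{Menezes}. The argument leads to a comparison between odd
cycles and walks of even length; comparisons of this kind were derived from the
weighted inequality by {\sc J.~Lee}~\cite{JLee}.

Section~\ref{sec:walks} recalls a simple fact about walks of even length, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Walks of even length}\label{sec:walks}

Given a graph $G=(V,E)$, let $w_k(x)$ be the number of walks with $k$ edges that
start at~$x$, and put $W_k=\sum_{x\in V}w_k(x)$. Thus $W_0=|V|$ and $W_1=2|E|$.
Splitting a walk after $a$ steps shows that
\begin{equation}\label{eq:split}
	W_{a+b}=\sum_{x\in V}w_a(x)w_b(x)\,.
\end{equation}
The next lemma is well known; see {\sc A.~Dress} and {\sc I.~Gutman}~\cite{DG}
for the inequality behind it.

\begin{lemma}\label{lem:walks}
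If $G$ has $n$ vertices and at least $\frac d2n^2>0$ edges, then
$W_{2k}\ge(dn)^2\,W_{2k-2}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
All $W_k$ are positive, and $W_{a+b}^2\le W_{2a}W_{2b}$ by~\eqref{eq:split} and
the {\sc Cauchy--Schwarz} inequality. The cases
$(a,b)=(0,1),(0,2),(1,3),(2,4),\ldots$ read
\[
	(dn)^2\le\Bigl(\frac{W_1}{W_0}\Bigr)^2
	\le\frac{W_2}{W_0}\le\frac{W_4}{W_2}\le\frac{W_6}{W_4}\le\cdots\,.
	\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G=(V,E)$ and $r=2m+1$. We may assume $d>\eps$, for otherwise the claimed
bound is not positive. Every set $X\subseteq V$ satisfies
\begin{equation}\label{eq:all}
	2e(X)\ge d\bigl(|X|^2-\eps^2n^2\bigr)\,,
\end{equation}
by denseness if $|X|\ge\eps n$, and because the right side is negative otherwise.

Fix $x\in V$ and let $c(x)$ count the $r$-tuples contributing to $C_r(G)$ that
begin with $x$. We claim that
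\begin{equation}\label{eq:local}
	c(x)\ge d\bigl(w_m(x)^2-\eps^2n^2\,w_{m-1}(x)^2\bigr)\,.
\end{equation}
Let $\cP$ be the set of walks with $m-1$ edges that start at $x$. If $\cP$ is
empty, the right side of~\eqref{eq:local} vanishes. Otherwise, choose for each
$y\in V$ a walk $P_y\in\cP$, uniformly and independently, and set
\[
	X=\{y\in V\colon y\text{ is adjacent to the last vertex of }P_y\}\,.
\]
A walk with $m$ edges starting at $x$ consists of some $P\in\cP$ followed by a
vertex $y$, and the event $P_y=P$ has probability $1/|\cP|$. Likewise, a closed
walk counted by $c(x)$ consists of some $P\in\cP$, two adjacent vertices $y$
and~$z$, and the reverse of some $Q\in\cP$. As $y\ne z$, the event
$(P_y,P_z)=(P,Q)$ has probability $1/|\cP|^2$. The number of events of the first
kind that occur is $|X|$, and the number of events of the second kind that occur
is $2e(X)$. Hence
\begin{equation}\label{eq:exp}
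	\EE\,|X|=\frac{w_m(x)}{w_{m-1}(x)}
	\qquad\text{and}\qquad
	\EE\bigl[2e(X)\bigr]=\frac{c(x)}{w_{m-1}(x)^2}\,.
\end{equation}
Taking expectations in~\eqref{eq:all} and using
$\EE\bigl[|X|^2\bigr]\ge(\EE\,|X|)^2$ we obtain~\eqref{eq:local}.

Now sum~\eqref{eq:local} over all $x$, using~\eqref{eq:split}. Since
$2|E|\ge dn^2$, Lemma~\ref{lem:walks} gives
\begin{align*}
	C_r(G)&\ge d\bigl(W_{2m}-\eps^2n^2\,W_{2m-2}\bigr)\\
	&\ge d(d^2-\eps^2)n^2\,W_{2m-2}\\
	&\ge d(d^2-\eps^2)n^2\,(dn)^{2m-2}\,W_0=(d^r-\eps^2d^{r-2})\,n^r\,.
\end{align*}
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:reiher}.
\hfill$\Box$

\begin{rem}
If one is willing to quote the inequality $W_k\ge n(2|E|/n)^k$ of {\sc Blakley}
and {\sc Roy}~\cite{BR}, the same random set removes the error term altogether:
{\it if $\eps\le(\sqrt2-1)d$, then $C_r(G)\ge d^rn^r$ for every odd $r\ge3$.}

To see this, put $D=dn$ and $p(t)=Dt+\frac12(t^2-D^2)$. We have
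$p(t)=t^2-\frac12(t-D)^2\le t^2$ for all $t$, and $p(t)\le0$ for
$0\le t\le(\sqrt2-1)D$. So we may replace~\eqref{eq:all} by
$2e(X)\ge d\,p(|X|)$. As $p$ is convex, \eqref{eq:exp} leads to
\[
	c(x)\ge dD\,w_m(x)w_{m-1}(x)
	+\tfrac d2\bigl(w_m(x)^2-D^2w_{m-1}(x)^2\bigr)\,,
\]
which also holds when $w_{m-1}(x)=0$. After summation over $x$ the second term
is nonnegative by Lemma~\ref{lem:walks}, and therefore
$C_r(G)\ge dD\,W_{2m-1}\ge dD^{2m}n=d^rn^r$.
\end{rem}

\end{document}
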